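\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\len}{length}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Minimum weight Steiner triangulations]
{Minimum weight Steiner triangulations of\\
point sets in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Steiner triangulation of a finite planar set may use finitely many extra
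vertices, and its weight is the total length of its edges. Bishop found five
points, three of them collinear, with no Steiner triangulation of least weight,
and he left open the case of general position. We settle that case, and prove
the following.
\begin{itemize}
\item[---] The minimum can fail to exist for four points in general position.

\item[---] For $n$ random points in a convex body, with $n$ large, it fails to
exist with probability at least $1-e^{-c\sqrt n}$.

\item[---] For the vertices of a convex $n$-gon it always exists, and it is
attained with at most $16(n-3)$ extra vertices.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
A \emph{Steiner triangulation} of a finite set $P$ in the plane is a
triangulation of the convex hull of $P$ whose vertices are the points of $P$
together with finitely many others, called \emph{Steiner points}. Its
\emph{weight} is the sum of the lengths of its edges. A Steiner triangulation
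of least weight is a \emph{minimum weight Steiner triangulation}, or
\emph{MWST}, see Definition~\ref{D:MWST}.

Without Steiner points there are only finitely many triangulations, so a
lightest one exists, although finding it is NP-hard, by W.~Mulzer and
G.~Rote~\cite{MR}. With Steiner points, D.~Eppstein~\cite{Ep} showed how to
come within a constant factor of the infimum of the weights. The question
whether this infimum is attained dates from that work, see also the survey by
M.~Bern and D.~Eppstein~\cite{BE}. In 2007, C.\,J.~Bishop~\cite{Bi} gave a set
of five points for which it is not attained. Three of his points are collinear,
and his note, revised in 2020, leaves open the case of points in \emph{general
position}, that is, with no three on a line.

We solve this problem in Theorem~\ref{T:Four}: the set
  \[
  \set{(0,0),\ (40,0),\ (0,40),\ (1,1)}
  \]
has no MWST. No smaller example is possible, and for every $n\geq4$ the
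$n$-point examples contain a nonempty open set of configurations.

These examples depend on the shape of a corner of the convex hull. We also find
an obstruction that can be placed anywhere in the interior, namely a small ring
of points, see Proposition~\ref{P:Ring} and Corollary~\ref{C:Extend}. It leads
to our main result, Theorem~\ref{T:Random}: \emph{a large random set of points
has no MWST, with probability tending to~$1$}. So the behavior discovered by
Bishop in a degenerate configuration is the typical one. The proof compares two
estimates for the length of an MWST near a ring. The equilibrium of the Steiner
points makes this length large, while a local replacement bounds it by an
absolute constant.

The situation is different for points in convex position.
Eppstein~\cite{Ep} conjectured that a convex polygon needs Steiner points only
on its boundary, and this was recently disproved by D.~Eppstein and
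Z.~Hadizadeh~\cite{EH}. We prove in Theorem~\ref{T:Convex} that every convex
$n$-gon has an MWST, with at most $16(n-3)$ Steiner points, of which at most
$2(n-3)$ are interior. By the four-point example, a single point of $P$ inside
the polygon can destroy this conclusion.

Two published theorems are used in the proofs: the diamond property of G.~Das
and D.~Joseph~\cite{DJ}, only for Theorem~\ref{T:Random}, and M.\,S.~Floater's
form~\cite{Fl} of Tutte's embedding theorem~\cite{Tu}, only for
Theorem~\ref{T:Convex} and its corollary.

We do not decide whether, for an arbitrary $P$, the infimum can be approached
with a bounded number of Steiner points. This question and a few others are
collected in Section~\ref{S:Pbs}.

\section{Steiner triangulations}\label{S:Basic}

By a \emph{triangulation} we mean a finite simplicial complex $T$ in $\RR^2$
whose union $|T|$ is a convex polygon with nonempty interior. Its triangles,
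which are nondegenerate, are called \emph{faces}. A vertex or an edge is
\emph{interior} if it is not contained in the boundary of $|T|$. We write $w(T)$
for the total length of the edges of $T$, and $w(T,X)$ for the total length of
their parts lying in a set~$X$. The letter $P$ always denotes a finite set that
is not contained in a line.

\begin{definition}\label{D:MWST}
A \emph{Steiner triangulation} of $P$ is a triangulation $T$ such that
$|T|=\conv P$ and every point of $P$ is a vertex of $T$. The other vertices are
its \emph{Steiner points}. An \emph{MWST} of $P$ is a Steiner triangulation $T$
of $P$ for which $w(T)$ is least.
\end{definition}

A plane graph with $j$ vertices has fewer than $3j$ edges, and a plane
straight-line graph whose vertices are not collinear extends to a triangulation
with the same vertices. If $\Gamma$ is a finite union of segments and
$\varphi$ is a $1$-Lipschitz function on~$\Gamma$, with values in $\RR$ or in
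$\RR/2\pi\mathbb{Z}$, then
  \begin{equation}\label{Eq:Coarea}
  \int\card\setm{x\in\Gamma}{\varphi(x)=t}\,dt\leq\len\Gamma.
  \end{equation}

For a vertex $v$ of $T$, put $g(v)=\sum_u(u-v)/|u-v|$, where $u$ ranges over
the neighbors of $v$. Then $-g(v)$ is the gradient of the weight with respect to
the position of $v$. We say that $v$ is \emph{balanced} if $g(v)=0$. A small
displacement of a vertex leaves $T$ a simplicial complex, and it does not change
$|T|$ if the vertex is interior or if it slides inside a side of $|T|$. This
gives the first part of the next lemma. The other two parts follow from the
definition and the edge count above.

\begin{lemma}\label{L:Basic}
Let $T$ be an MWST of $P$.
\begin{enumerate}
\item Every interior Steiner point of $T$ is balanced.

\item No triangulation with the same vertices as $T$ is lighter than $T$.

\item $w(T)\leq3\card P\cdot\diam P$.
\end{enumerate}
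\end{lemma}

One may also allow Steiner points outside $\conv P$. The following lemma shows
that all our negative results remain true under that convention.

\begin{lemma}\label{L:Outside}
If $T$ has least weight among all triangulations whose vertex set contains $P$,
then $|T|=\conv P$, so $T$ is an MWST of $P$.
\end{lemma}

\begin{proof}
Otherwise some corner $v$ of $|T|$ is not in $P$. The edges at $v$ lie in an
angle smaller than $\pi$, so $g(v)$ is nonzero and lies in this angle. Move $v$
slightly in the direction $g(v)$. The angle of the boundary polygon at $v$ stays
smaller than $\pi$, and its angles at the two boundary neighbors of $v$ do not
increase. Hence the polygon stays convex, and we obtain a lighter triangulation.
\end{proof}

\section{Points close to a corner of a triangle}\label{S:Corner}

Our first theorem answers the question left open in~\cite{Bi}.

\begin{theorem}\label{T:Four}\hfill
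\begin{enumerate}
\item The set $\set{(0,0),(40,0),(0,40),(1,1)}$, which is in general position,
has no MWST.

\item For every $n\geq4$, there is a nonempty open subset of $(\RR^2)^n$
consisting of $n$-point configurations with no MWST.
\end{enumerate}
\end{theorem}

Both parts come from one criterion. Let $abc$ be a triangle whose angle at $a$
is at least $\pi/2$, and let $h$ be the distance from $a$ to the line $bc$. Let
$\lambda$ be the affine function with $\lambda(a)=0$ and
$\lambda(b)=\lambda(c)=h$; it is $1$-Lipschitz. Let $Q$ be a nonempty finite set
of interior points of $abc$, and let $\mu$ be the maximum of $\lambda$ on $Q$.

\begin{proposition}\label{P:Corner}
Suppose that $P=\set{a,b,c}\cup Q$ has a Steiner triangulation whose interior
edges have total length less than $2(h-\mu)$. Then $P$ has no MWST.
\end{proposition}

\begin{proof}
Let $T$ be an MWST of $P$. The boundary edges contribute the same amount to
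every Steiner triangulation, so the interior edges of $T$ have total length less
than $2(h-\mu)$. By \eqref{Eq:Coarea}, there is $t\in(\mu,h)$ such that the line
$\lambda=t$ contains no vertex of $T$ and meets at most one interior edge. This
line meets $abc$ in a segment $\sigma$, with one end on $ab$ and the other on
$ac$. The triangle $\Delta$ with apex $a$ and base $\sigma$ contains $Q$ in its
interior.

Suppose that $\sigma$ meets no interior edge. Then it lies in a single face. The
sides of this face through the ends of $\sigma$ are contained in $ab$ and $ac$,
so their common vertex is~$a$. The face then contains $\Delta$, and so it has a
vertex of $T$ in its interior, which is impossible.

Hence $\sigma$ meets exactly one interior edge $pq$, say with
$\lambda(p)<t<\lambda(q)$, and it is covered by the two faces on $pq$. One of
them, $F_b$, has a side contained in $ab$ that crosses the line $\lambda=t$. The
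other, $F_c$, has such a side contained in $ac$. Each of these two sides has an
end in common with $pq$.

If $p=a$, then $q$ lies neither on $ab$ nor on $ac$, because $pq$ is interior.
So both sides start at $a$. Then $F_b\cup F_c$ contains $\Delta$, while $a$ is
the only vertex of $F_b$ or $F_c$ in~$\Delta$. This leaves no room for the
vertices in $Q$.

Therefore $p\neq a$, and so one end of $pq$ lies on $ab$ and the other on $ac$.
By symmetry, we may assume that $p\in ac$ and $q\in ab$. Since
$0<\lambda(p)<h$, the boundary vertex $p$ is a Steiner point. The side of $F_c$
on $ac$ starts at $p$ and goes toward $c$, so $F_c$ fills the angle $qpc$ at
$p$. Thus every interior edge at $p$ lies in the closed angle $apq$. That angle
is acute, because the angle of the triangle $apq$ at $a$ is at least $\pi/2$.

Now slide $p$ slightly toward $a$. The total length of the two boundary edges at
$p$ does not change, and every interior edge at $p$ becomes shorter. This
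contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Four}}]
(1) Put $a=(0,0)$, $b=(40,0)$, $c=(0,40)$, and $v=(1,1)$. With $Q=\set{v}$, we
have $2(h-\mu)=38\sqrt2>53$. Add the Steiner points $p=(0,3)$ and $p'=(3,0)$,
and take the interior edges $va$, $vp$, $vp'$, $pp'$, and $pb$. Their total
length is $4\sqrt2+2\sqrt5+\sqrt{1609}<51$, so Proposition~\ref{P:Corner}
applies.

(2) For $0<\eps<1$, put $p=a+\eps(c-a)$ and $p'=a+\eps(b-a)$. Consider the
configurations $\set{a,b,c}\cup Q$, with $\card Q=n-3$, in which the angle at
$a$ is obtuse, $Q$~lies in the interior of the triangle $app'$, and
  \[
  |ab|+3n\eps|bc|<2(1-\eps)h.
  \]
These conditions are open. They can be met for small $\eps$, since $|ab|<2h$ for
every triangle close to a right isosceles one. Triangulate $app'$ with the
points of $Q$ as interior vertices, and add the faces $pp'b$ and $pbc$. The
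$3(n-3)+1$ interior edges contained in $app'$ have length at most $\eps|bc|$
each, and $|pb|\leq|ab|+\eps|bc|$. Since $\mu<\eps h$,
Proposition~\ref{P:Corner} applies again.
\end{proof}

\section{Balanced triangulations around a small ring}\label{S:Ring}

We identify $\RR^2$ with the complex plane, and we denote by $B(r)$ the open
disc with center $0$ and radius $r$.

\begin{definition}\label{D:Ring}
For an integer $k\geq12$, a \emph{$k$-ring} is a set
$\set{q_1,\dots,q_k}\subseteq B(1/k)$ such that
$|kq_j-e^{2\pi ij/k}|<1-\cos(\pi/k)$ for all $j$.
\end{definition}

The $k$-rings form a nonempty open set of configurations. Fix an equilateral
triangle $\Delta_k$ circumscribed about $B(1/k)$. It lies in $B(1/2)$, and its
sides are shorter than $4/k$. If the vertices of a triangulation of $\Delta_k$
are its corners and the points of a $k$-ring, then there are $3k+3$ edges, so
  \begin{equation}\label{Eq:Cheap}
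  \text{such a triangulation has weight less than }13.
  \end{equation}

Thus a ring can be enclosed at bounded cost. We show that this is impossible
with balanced vertices. The two identities in Claim~\ref{Cl:Short} below are
the usual first variation formulas for stationary networks, compare~\cite{AA}.
Claim~\ref{Cl:Cover} is in the spirit of the logarithmic lower bounds
in~\cite{Ep}.

\begin{proposition}\label{P:Ring}
Let $M$ be a positive integer and let $k\geq48M\cdot3^{2M+1}$. Let $T$ be a
triangulation such that $B(1)\subseteq|T|$, the vertex set of $T$ contains a
$k$-ring, and every vertex in $B(1)\setminus B(1/k)$ is balanced. Then
$w(T,B(1))>M$.
\end{proposition}

\begin{proof}
Suppose that $w(T,B(1))\leq M$. Call a radius \emph{generic} if the circle with
this radius and center $0$ contains no vertex and is tangent to no edge. Only
finitely many radii are not generic.

\begin{claim}\label{Cl:Short}
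The edges of $T$ have total length at most $4M/k$ in the annulus
$1/k<|x|<2/k$.
\end{claim}

\begin{proof}[Proof of Claim]
For generic $\rho\in(1/k,1)$, let $F(\rho)$ be the sum of $|\cos\alpha|$ over
all crossings of the circle $|x|=\rho$ by an edge, where $\alpha$ is the angle
between the edge and the radius. Let $1/k<\rho<\rho'<1$ be generic, and let $A$
be the annulus $\rho<|x|<\rho'$. The edges meet $A$ in finitely many segments.
On a segment from $y$ to $z$ with unit direction $\tau$, a smooth vector field
$X$ satisfies
  \[
  \int_y^z\langle\partial_\tau X,\tau\rangle\,ds
  =\langle X(z),\tau\rangle-\langle X(y),\tau\rangle.
  \]
When we sum over the segments, the terms at each vertex in $A$ cancel, because
the vertex is balanced. For $X(x)=x/|x|$ the integrand is nonnegative, and for
$X(x)=x$ it equals $1$. These two choices give, respectively,
  \[
  F(\rho')-F(\rho)\geq0\quad\text{and}\quad
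  w(T,A)=\rho'F(\rho')-\rho F(\rho).
  \]
By \eqref{Eq:Coarea}, $\int_{1/2}^1F\leq M$. As $F$ is nondecreasing, it follows
that $F\leq2M$ on $(1/k,1/2)$. The second identity, with $\rho\downarrow1/k$ and
$\rho'\uparrow2/k$, now proves the claim.
\end{proof}

From here on we enlarge the picture by the factor $k$. So the edges have total
length at most $4M$ in the annulus $1<|x|<2$. Put $N=4M\cdot3^{2M+1}$.

\begin{claim}\label{Cl:Cover}
There are at most $N$ faces that together cover a subset of the unit circle of
length greater than $\pi$.
\end{claim}

\begin{proof}[Proof of Claim]
By \eqref{Eq:Coarea}, some circle $C$ of generic radius $\rho\in(1,2)$ is
crossed at most $4M$ times by the edges. So $C$ meets at most $4M$ faces. There
are at most $N$ faces that can be reached from these by crossing at most $2M$
edges.

The argument of $x$ is $1$-Lipschitz on the annulus. By \eqref{Eq:Coarea} again,
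the set of those $\theta$ for which the segment $\setm{te^{i\theta}}{1<t<2}$
meets the edges in more than $2M$ points has measure at most $2$. For every
other $\theta$, apart from finitely many, we may walk along this segment from
$\rho e^{i\theta}$ to $e^{i\theta}$ without meeting a vertex. So $e^{i\theta}$
lies in one of the faces just counted. Finally, $2\pi-2>\pi$.
\end{proof}

A face meets the unit circle in at most three arcs. Suppose that one of them has
length at least $4\pi/k$. Then it contains an arc of length $2\pi/k$ centered at
some $e^{2\pi ij/k}$. By Definition~\ref{D:Ring}, the vertex $kq_j$ is interior
to the convex hull of that arc, and hence to the face, which is impossible. So
each face covers a part of the circle of length less than $12\pi/k\leq\pi/N$.
This contradicts Claim~\ref{Cl:Cover}.
\end{proof}

\begin{corollary}\label{C:Extend}
Every finite set $P_0$, not contained in a line, is contained in a finite set
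$P$ that has the same convex hull and has no MWST. If $P_0$ is in general
position, then $P$ can be chosen in general position.
\end{corollary}

\begin{proof}
Take a triangulation $T_0$ with vertex set $P_0$. After a similarity, $B(1)$ is
contained in the interior of a face $F$. Let $Q$ be a $k$-ring and put
$P=P_0\cup Q$. The region between $F$ and $\Delta_k$ can be triangulated by six
edges. So, by \eqref{Eq:Cheap}, $P$ has a Steiner triangulation of weight at
most $M=\lceil w(T_0)+6\diam F+13\rceil$. This number does not depend on $k$.
For large $k$, Lemma~\ref{L:Basic}(1) and Proposition~\ref{P:Ring} show that an
MWST would have weight greater than $M$. The last assertion holds because being
a $k$-ring is an open condition.
\end{proof}

\section{Random point sets}\label{S:Random}

We now come to the main theorem.

\begin{theorem}\label{T:Random}
Let $K$ be a compact convex set in the plane with nonempty interior. There is
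$c>0$ such that, for all sufficiently large $n$, a set of $n$ independent
uniformly distributed points of $K$ has an MWST with probability at most
$e^{-c\sqrt n}$.
\end{theorem}

Any fixed local pattern occurs many times in a large random set. This principle
was applied to triangulations without Steiner points by P.~Bose, L.~Devroye, and
W.~Evans~\cite{BDE}. Here it is not sufficient by itself: rings are rare, so a
bound on the total weight says nothing about the weight near one of them. We
need a local bound that is independent of both $n$ and $k$. Its starting point
is the following result of Das and Joseph~\cite{DJ}; see also~\cite{DMS}, where
the angle is enlarged.

\begin{theorem}[Diamond property]\label{T:Diamond}
Let $T$ have least weight among the triangulations with a given vertex set, and
let $e$ be an edge of $T$. Then at least one of the two open isosceles triangles
with base $e$ and base angles $\pi/8$ contains no vertex of~$T$.
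\end{theorem}

Put $S(r)=[-r,r]^2$. We say that a set $P$ is \emph{regular at scale $r$} if
\begin{itemize}
\item[(R1)] every open disc of radius $\sqrt r$ with center in $S(2r)$ contains
a point of $P\setminus B(1)$;

\item[(R2)] $S(r)$ contains at most $8r^2$ points of $P\setminus B(1)$.
\end{itemize}
For $r\geq500$, this depends only on the points in $S(3r)\setminus B(1)$. Also,
(R1) applied at the corners of $S(2r)$ shows that $S(r)$ lies in the interior of
$\conv P$.

\begin{lemma}\label{L:Poisson}
There is an integer $r_0\geq500$ such that, with probability at least $1/2$, a
Poisson process of intensity $1$ in the plane is regular at every scale
$r\geq r_0$.
\end{lemma}

\begin{proof}
Let $j\geq500$ be an integer and let $j\leq r<j+1$. Each disc in (R1) contains a
cell of the square grid of mesh $\sqrt j/2$, and this cell lies in $S(3j+3)$.
There are $O(j)$ such cells. Each has no point of the process outside $B(1)$
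with probability at most $e^{\pi-j/4}$. By Chebyshev's inequality, $S(j+1)$
contains more than $8j^2$ points with probability $O(j^{-2})$. So regularity
fails at some scale in $[j,j+1)$ with probability $O(j^{-2})$. It remains to sum
over $j\geq r_0$.
\end{proof}

We fix this $r_0$. In the next three lemmas, $R\geq r_0$, the finite set $P$ is
regular at every scale in $[r_0,R]$, the set $P\cap B(1)$ is a $k$-ring for some
$k$, and $T$ is an MWST of~$P$.

\begin{lemma}\label{L:ShortEdges}
For $r\in[r_0,R]$, every face of $T$ that meets $S(r)$ has diameter at
most~$11\sqrt r$.
\end{lemma}

\begin{proof}
Note that $11\sqrt r\leq r/2$. Suppose that an edge $e$ longer than $11\sqrt r$
contains a point $x$ of $S(3r/2)$. There is $y\in e$ with $|y-x|\leq5.5\sqrt r$
whose distance from each end of $e$ is at least $5.5\sqrt r$. Since
$5.5\sin(\pi/8)>2$, each of the triangles in Theorem~\ref{T:Diamond} contains an
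open half-disc with center $y$ and radius $2\sqrt r$. Hence it contains an open
disc of radius $\sqrt r$ whose center is within $6.5\sqrt r$ of $x$, and thus in
$S(2r)$. By (R1), both triangles contain points of $P$. This contradicts
Theorem~\ref{T:Diamond} and Lemma~\ref{L:Basic}(2). So every edge meeting
$S(3r/2)$ has length at most $11\sqrt r$.

A face that meets $S(r)$ cannot contain it, since the ring consists of vertices.
So one of its sides meets $S(r)$. Both ends of this side lie in $S(3r/2)$, and
therefore all three sides meet $S(3r/2)$.
\end{proof}

Put $W(r)=w(T,S(r))$, and let $m(r)$ be the number of points in which the edges
of $T$ meet the boundary $\partial S(r)$.

\begin{lemma}\label{L:Surgery}
For all but finitely many $r\in[r_0,R]$, we have
  \[
  W(r)\leq600\sqrt r\,\bigl(m(r)+r^2\bigr).
  \]
\end{lemma}

\begin{proof}
We exclude the finitely many $r$ for which $\partial S(r)$ contains a vertex of
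$T$ or a nondegenerate part of an edge. Write $m=m(r)$. Every face that meets
$\partial S(r)$ has a side that meets it, so there are at most $2m$ such faces.

Let $N$ be the largest odd integer not exceeding $2r$, and divide $S(r)$ into
$N^2$ congruent square cells. Their sides have length between $1$ and $2$, and
the central cell contains $B(1/2)$. This grid has at most $9r^2$ nodes and total
length at most $12r^2$.

Delete the part of $T$ inside $S(r)$, keeping the points of $P$ and the $m$
points on $\partial S(r)$ as vertices. Insert the grid, subdivided at the
vertices that lie on it, and the boundary of $\Delta_k$. Extend the resulting
plane graph to a triangulation $T'$ with the same vertices. This is a Steiner
triangulation of $P$.

By \eqref{Eq:Cheap}, the edges of $T'$ in $\Delta_k$ have total length less than
$13$. Every other edge added in the extension lies in a cell of the grid or in a
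face of $T$ that meets $\partial S(r)$. Its length is at most $11\sqrt r$, by
Lemma~\ref{L:ShortEdges}. Its ends are among the nodes of the grid, the points
counted in (R2), the corners of $\Delta_k$, the $m$ points on $\partial S(r)$,
and the vertices of the faces that meet $\partial S(r)$. There are at most
$17r^2+7m+3$ such points, and hence at most three times as many such edges.
Therefore
  \[
  w(T')\leq w(T)-W(r)+12r^2+13+33\sqrt r\,(17r^2+7m+3).
  \]
The lemma follows from $w(T)\leq w(T')$ and $r\geq500$.
\end{proof}

Put $\psi(r)=e^{-\sqrt r/300}$, and fix an integer
  \begin{equation}\label{Eq:M}
  M\geq\frac1{\psi(r_0)}\Bigl(1+\int_{r_0}^\infty r^2\psi(r)\,dr\Bigr).
  \end{equation}
This is an absolute constant.

\begin{lemma}\label{L:Local}
If $w(T)\leq e^{\sqrt R/300}$, then $w(T,B(1))\leq M$.
\end{lemma}

\begin{proof}
Put $\phi(r)=W(r_0)+\int_{r_0}^rm(s)\,ds$. Applying \eqref{Eq:Coarea} to the
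maximum norm gives $\phi(r)\leq W(r)$. By Lemma~\ref{L:Surgery}, for almost all
$r\in[r_0,R]$,
  \[
  (\phi\psi)'(r)=\psi(r)\Bigl(m(r)-\frac{\phi(r)}{600\sqrt r}\Bigr)
  \geq-r^2\psi(r).
  \]
As $\phi\psi$ is absolutely continuous, integration yields
  \[
  W(r_0)\psi(r_0)\leq\phi(R)\psi(R)+\int_{r_0}^Rr^2\psi(r)\,dr.
  \]
Now $\phi(R)\psi(R)\leq w(T)\psi(R)\leq1$. So $w(T,B(1))\leq W(r_0)\leq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Random}}]
Rescale $K$ to have area $n$, and put $R=n^{1/4}$. With $M$ as
in~\eqref{Eq:M}, put $k=48M\cdot3^{2M+1}$. Call a point $z$ a \emph{witness} for
$P$ if the translate $P-z$ is regular at every scale in $[r_0,R]$ and meets
$B(1)$ in a $k$-ring.

Let $n$ be large, and suppose that an $n$-point set $P\subseteq K$ has both a
witness and an MWST $T$. We may assume that the witness is $0$. By
Lemma~\ref{L:Basic}(3), $w(T)=O(n^{3/2})$, and this is at most
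$e^{\sqrt R/300}$. So $w(T,B(1))\leq M$, by Lemma~\ref{L:Local}. On the other
hand, the vertices in $B(1)\setminus B(1/k)$ are interior Steiner points, so
they are balanced. Proposition~\ref{P:Ring} gives $w(T,B(1))>M$, a
contradiction. Thus a set with a witness has no MWST.

It remains to find a witness. For some $c_1>0$ depending only on the shape of
$K$, there are at least $c_1\sqrt n$ disjoint squares $z+S(3R)$ in $K$. Consider
a Poisson process of intensity $1$ on $K$. The events that the centers of these
squares are witnesses are independent. For each center, the ring condition
concerns only the points of $z+B(1)$ and has a fixed positive probability,
while regularity concerns only the points outside that disc. By
Lemma~\ref{L:Poisson}, each center is therefore a witness with probability at
least some absolute constant $q>0$. So there is no witness with probability at
most $(1-q)^{c_1\sqrt n}$.

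The process has exactly $n$ points with probability
$e^{-n}n^n/n!\geq1/(e\sqrt n)$. Conditioned on this event, it consists of $n$
independent uniform points. Hence such a sample has no witness with probability
at most $e\sqrt n\,(1-q)^{c_1\sqrt n}$, which proves the theorem.
\end{proof}

\section{Convex polygons}\label{S:Convex}

In this section, $K$ is a convex polygon and $P$ is the set of its $n$ extreme
points.

\begin{theorem}\label{T:Convex}
The set $P$ has an MWST with at most $16(n-3)$ Steiner points. At most $2(n-3)$
of them are interior, and each interior one has degree at least $7$.
\end{theorem}

We first allow the faces to collapse and to overlap. This makes it easy to
remove vertices. Afterwards we show that a suitable minimizer is a genuine
triangulation.

A \emph{triangulated disc} is a finite simplicial complex homeomorphic to a
closed disc. A \emph{chord} is an interior edge with both ends on the boundary.

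\begin{definition}\label{D:Layout}
A \emph{layout} consists of a triangulated disc $D$, with $n$ distinguished
boundary vertices called \emph{corners}, and a map $f\colon D\to K$, affine on
each face, such that
\begin{enumerate}
\item $f$ sends the corners to the points of $P$ in cyclic order;

\item $f$ sends each \emph{arc}, that is, each closed boundary path between
consecutive corners, weakly monotonically onto the corresponding side of $K$.
\end{enumerate}
Its \emph{weight} is the sum of $|f(u)-f(v)|$ over the edges $uv$ of $D$. A
layout is \emph{reduced} if every layout with fewer vertices has greater weight.
\end{definition}

Every Steiner triangulation of $P$ is a layout. Every layout can be replaced by
a reduced one without increasing the weight.

\begin{lemma}\label{L:Reduced}
A reduced layout $(D,f)$ has the following properties.
\begin{enumerate}
\item Every cycle of length $3$ is the boundary of a face.

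\item No chord has both ends on the same arc.

\item $f(u)\neq f(v)$ for every edge $uv$.

\item Every interior vertex has degree at least $7$.

\item Every boundary vertex other than a corner has degree at least $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, a violation gives a layout with fewer vertices and no greater
weight.

(1) Replace the disc bounded by the cycle with a single face.

(2) The chord and the part of the arc between its ends bound a disc. Remove this
disc, keeping the chord as a boundary edge. No corner is lost.

(3) Suppose that $f(u)=f(v)$ and that $uv$ is not a chord. One end, say $v$, is
not a corner, and we take $v$ interior if $uv$ is interior. By (1), the only
common neighbors of $u$ and $v$ are the third vertices of the faces on $uv$. If
$uv$ is a boundary edge, then the boundary has at least four vertices. So
contracting $v$ into $u$ gives a triangulated disc, and the weight does not
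increase. In particular, no boundary edge is collapsed by $f$. Thus $f$ is
one-to-one on the boundary, and no chord is collapsed either.

(4) Let $v$ be interior, with neighbors $v_1,\dots,v_d$ in cyclic order, and put
$r_i=|f(v_i)-f(v)|$. By (1), $d\geq4$ and nonconsecutive neighbors of $v$ are
not adjacent. So we may delete $v$ and fill the cycle $v_1\dots v_d$ with any
triangulation of a $d$-gon. This saves $r_1+\dots+r_d$, and a new edge $v_iv_j$
costs at most $r_i+r_j$.

For $d=4$, use the edge $v_1v_3$. For $d=5$, number the neighbors so that $r_1$
is least, and use $v_1v_3$ and $v_1v_4$. For $d=6$, number them so that
$r_1+r_3+r_5\leq r_2+r_4+r_6$, and use $v_1v_3$, $v_3v_5$, and $v_5v_1$. In each
case the cost is at most $r_1+\dots+r_d$.

(5) Let $v$ be such a vertex, with boundary neighbors $a$ and $b$. These lie on
the same arc. They are not joined by a chord, by (2), nor by a boundary edge,
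since there are at least three corners. So $v$ does not have degree $2$. If it
has degree $3$, with third neighbor $c$, replace the faces $avc$ and $vbc$ by
$abc$.
\end{proof}

Call a vertex \emph{plain} if it is a boundary vertex of degree $4$ and is not a
corner.

\begin{lemma}\label{L:Plain}
In a reduced layout, every plain vertex is joined by an interior edge to a
vertex that is not plain.
\end{lemma}

\begin{proof}
Let $v$ be plain, with neighbors $a$, $c$, $d$, $b$ in this order, and suppose
that $c$ and $d$ are plain. If $cd$ is a chord, then the sides of the face $vcd$
are the only interior edges at $v$, $c$, and $d$. Thus $D$ consists of $vcd$ and
one further face on each of its sides. Then $n=3$, and the layout with a single
face shows that ours is not reduced.

So $cd$ is a boundary edge, and the neighbors of $d$ are $c$, $v$, $b$, $e$ in
this order, for some boundary vertex $e$. The chord $vd$ separates $a$ and $c$
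from $b$ and $e$. In particular, $cb$ is not an edge. Neither are $ab$ and $ce$,
by the proof of Lemma~\ref{L:Reduced}(5). Delete $v$ and $d$, and replace the
faces $avc$, $vcd$, $vdb$, $dbe$ by $abc$ and $cbe$. The paths $avb$, $cde$, and
$cvdb$, which have no edge in common, are thereby replaced by the edges $ab$,
$ce$, and $cb$. So the weight does not increase, a contradiction.
\end{proof}

\begin{lemma}\label{L:Count}
A reduced layout has at most $16(n-3)$ vertices other than corners, and at most
$2(n-3)$ interior vertices.
\end{lemma}

\begin{proof}
Define the \emph{excess} of a vertex of degree $d$ as $d-6$ if the vertex is
interior, $d-2$ if it is a corner, and $d-4$ otherwise. By Euler's formula, the
excesses add up to $2n-6$. By Lemma~\ref{L:Reduced}, they are nonnegative, and
they are positive except at plain vertices and possibly at corners. So at most
$2n-6$ vertices are neither plain nor corners, and these include the interior
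vertices.

At a vertex that is not plain, the number of interior edges is at most seven
times the excess. Indeed, $d\leq7(d-6)$ for $d\geq7$, and $d-2\leq3(d-4)$ for
$d\geq5$, while at a corner the two numbers are equal. By Lemma~\ref{L:Plain},
there are at most $7(2n-6)$ plain vertices.
\end{proof}

We shall use the following result of Floater~\cite[Theorem~4.1]{Fl}. It is
stated there for straight-line triangulations of polygonal regions, and every
triangulated disc is isomorphic to one of these.

\begin{theorem}\label{T:Floater}
Let $D$ be a triangulated disc, and let $f\colon D\to\RR^2$ be affine on each
face and map the boundary of $D$ homeomorphically onto the boundary of $K$.
Suppose that the image of every interior vertex is a convex combination, with
positive coefficients, of the images of all its neighbors. Then $f$ is
one-to-one if and only if no chord is mapped into the boundary of $K$.
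\end{theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Convex}}]
There are finitely many triangulated discs with corners that satisfy the bound
of Lemma~\ref{L:Count}. For each of them, the layouts form a compact set on
which the weight is continuous. So there is a layout of least weight. Choose
one, $(D,f)$, with as few vertices as possible. It is reduced.

By Lemma~\ref{L:Reduced}(3), $f$ maps the boundary of $D$ homeomorphically onto
that of $K$. Hence a chord mapped into the boundary of $K$ would have both ends
on one arc, which Lemma~\ref{L:Reduced}(2) excludes.

Let $v$ be an interior vertex. The point $f(v)$ minimizes
$\sum_u|x-f(u)|$ over $x\in K$, where $u$ ranges over the neighbors of $v$. The
nearest-point projection onto $K$ does not increase this sum, so $f(v)$
minimizes it over the whole plane. By Lemma~\ref{L:Reduced}(3), the sum is
differentiable at $f(v)$, and therefore
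  \[
  \sum_u\frac{f(u)-f(v)}{|f(u)-f(v)|}=0.
  \]
This expresses $f(v)$ as a convex combination of the $f(u)$ with positive
coefficients. By Theorem~\ref{T:Floater}, $f$ is one-to-one, so it carries $D$
onto a Steiner triangulation of $P$. Since every Steiner triangulation is a
layout, this is an MWST. The remaining assertions are
Lemmas~\ref{L:Reduced}(4) and~\ref{L:Count}.
\end{proof}

\begin{corollary}\label{C:Algebraic}
For a convex polygon with rational vertices, the weight of an MWST is an
algebraic number, and it can be computed exactly.
\end{corollary}

\begin{proof}
It is the least weight of a layout with at most $n+16(n-3)$ vertices. This
number is defined by an explicit first-order formula over the ordered field of
real numbers, with rational parameters. Apply quantifier elimination.
\end{proof}

\section{Open problems}\label{S:Pbs}

When $P$ has no MWST, a minimizing sequence of Steiner triangulations must
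either have unboundedly many vertices or have faces whose areas tend to zero.
Our proofs do not show whether the first alternative is ever unavoidable.

\begin{problem}\label{Pb:Bounded}
Can the infimum of the weights of the Steiner triangulations of $P$ always be
approached with a bounded number of Steiner points? Does $O(\card P)$ suffice?
\end{problem}

The method of Section~\ref{S:Convex} does not apply directly. An interior point
of $P$ cannot be moved, so it need not be a convex combination of its neighbors
in an optimal layout, and Theorem~\ref{T:Floater} is no longer available.

\begin{problem}\label{Pb:Decide}
Is it decidable whether a given finite set of rational points has an MWST?
\end{problem}

By Lemma~\ref{L:Outside}, our negative results do not depend on whether Steiner
points outside the convex hull are allowed. Theorem~\ref{T:Convex} is proved
only when they are not.

\begin{problem}\label{Pb:Outside}
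Can Steiner points outside a convex polygon lower the infimum of the weights for
its vertex set?
\end{problem}

Eppstein and Hadizadeh~\cite{EH} ask whether the problem for convex polygons is
NP-hard or solvable in polynomial time. Theorem~\ref{T:Convex} reduces it to
finitely many convex optimization problems, each of linear size, but does not
answer that question. A related one is the following.

\begin{problem}\label{Pb:Interior}
Are there convex $n$-gons, for arbitrarily large $n$, all of whose MWSTs have a
number of interior Steiner points proportional to $n$?
\end{problem}

\end{document}
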